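\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\cl}[1]{\langle{#1}\rangle}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ai}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cs}{\mathfrak{c}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\right)}

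\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title[Closed formulas for the Hecke orbital integrals]{On the cubic Shimura lift to PGL(3): closed formulas for the Hecke orbital integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the Fundamental Lemma of Friedberg and Offen, which matches relative orbital integrals on $\PGL_3$ with Kuznetsov orbital integrals on the cubic cover of $\SL_3$ for the full spherical Hecke algebras. We use the basis formed by the characteristic functions of the closures of the Cartan cells. For a fixed orbit, on either group, every orbital integral arising from this basis is $0$, $1$, $2$ or $3$ times one and the same number. For a generic orbit that number is an average of three $p$-adic Airy integrals. The matching for the unit elements is not assumed, and is proved along the way. We also correct a sign in the matching of the one-parameter families of orbits.
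\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we give a short, self-contained proof of the Fundamental Lemma for Hecke correspondences of Friedberg and Offen \cite{FO2}. Their theorem compares two families of distributions over a nonarchimedean local field $F$ with three cube roots of unity. The first lives on $\PGL_3(F)$ and comes from the minimal representation of $\SO_8$. The second consists of the Kuznetsov orbital integrals on the cubic cover $G'$ of $\SL_3(F)$. We evaluate both families in closed form, for all relevant orbits and on a basis of the spherical Hecke algebra, and the two evaluations coincide.

The interest of this local statement is global. The Shimura correspondence is expected to extend to covers of arbitrary degree and rank \cite{KP}. In rank one such lifts were constructed by Flicker \cite{Fl} for covers of $\GL_2$, and by Ginzburg, Rallis and Soudry \cite{GRS} for the cubic cover of $\SL_2$, where the image is described by a period. Following Jacquet's treatment of the double cover \cite{J}, Mao and Rallis \cite{MR} recovered the cubic lift from a relative trace formula. In rank two, Bump, Friedberg and Ginzburg \cite{BFG} proposed a period on $\PGL_3$ that should detect lifts from the cubic cover of $\SL_3$. Friedberg and Offen set up the corresponding relative trace formula and matched the unit elements in \cite{FO1}, and they treated all Hecke functions in \cite{FO2}.

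The proof in \cite{FO2}, the only one known to us, rests on \cite{FO1} and on calculations of Bump and Friedberg \cite{BF} in the covering group. It evaluates both sides on the Cartan double cosets by subdividing the domains of integration and treating small indices separately. It ends by comparing two tables of about two dozen entries each. Three observations allow us to avoid this.

First, we replace the characteristic function of a double coset by its sum $\Phi_\lambda$ over all double cosets below $\lambda$ in the dominance order. For a generic orbit the answer is then the single expression
\[
\cl{\min(r,s)}\,\D,\qquad\text{where}\quad \cl{j}=\#\{i\in\{0,1,2\}: i\le j\}.
\]
Here $r$ and $s$ are affine functions of $\lambda$, and $\D$ is a cubic exponential integral over all of $F$ that does not depend on $\lambda$. The other orbits obey formulas of the same shape.

Second, on $\PGL_3$ we integrate first over the auxiliary group $\SL_2$, which amounts to counting lattices. One computation in Pl\"ucker coordinates, Proposition~\ref{prop key}, then handles the generic and the one-parameter orbits together.

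Third, on $G'$ we write the elements of the maximal compact subgroup as products of three elements of rank one. This removes the need for a formula for the splitting, and expresses the orbital integrals through classical Kloosterman sums with a cubic character. The generic orbits fall into two ranges, regardless of $\lambda$. In one range the theorem is the polynomial identity \eqref{eq PQ}. In the other only the terms along one wall of the Weyl chamber survive, and they are counted directly.

Several ideas come from earlier work. The Iwasawa expansions and the two symmetries that we use appear in \cite{FO2}. So does the difference $I_{m,n}-qI_{m-1,n-1}$ of Lemma~\ref{lem exp G}, as a device in a recursion. The additional points here are that this difference is the orbital integral of $\Phi_\lambda$ and that the cubic integrals in it need no truncation. Proposition~\ref{prop KN} is a local metaplectic form of a formula of K{\i}ral and Nakasuji \cite{KN}, and factoring the Kubota symbol in this way goes back at least to Brubaker, Bump and Friedberg \cite{BBF}. Lemma~\ref{lem DI} is due to Duke and Iwaniec \cite{DI} for prime modulus, and is \cite[Corollary 7.5]{FO1} in general. The idea of applying it twice and then integrating over the remaining variable is from \cite{FO1}. We prove everything of this kind that we need. Beyond the standard descriptions of the cover and of the Weil representation, the only result quoted is the Hasse--Davenport product relation.

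One sign in the matching of the one-parameter families has to be changed from the statement printed in \cite{FO2}. Remark~\ref{rem sign} shows that the change is necessary.

The paper is arranged as follows. Section~\ref{sec notation} defines the orbital integrals and Section~\ref{sec statement} states the results. Section~\ref{sec sums} treats exponential sums in one variable, and Section~\ref{sec expansions} gives the Iwasawa expansions. We evaluate the integrals on $\PGL_3$ in Section~\ref{sec G}, and those on $G'$ in Sections~\ref{sec big} and~\ref{sec small}. Section~\ref{sec compare} makes the comparison.

\section{Notation, the two groups and their orbital integrals}\label{sec notation}

\subsection{Notation}
Throughout, $F$ is a nonarchimedean local field whose residual characteristic exceeds $3$ and which contains a primitive cube root of unity $\rho$. The symbols $\OO$, $\p=\varpi\OO$, $q=\#\OO/\p$, $\val$ and $\abs{\cdot}$ have their usual meanings, and $\OO$ has measure one. The additive character $\psi$ is trivial on $\OO$ but not on $\p^{-1}$. We identify $\mu_3=\{1,\rho,\rho^2\}$ with the complex cube roots of unity. The cubic Hilbert symbol is given by
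\[
(\varpi^ix,\varpi^jy)=\eta(y)^i\eta(x)^{-j},\qquad x,y\in\OO^*,
\]
where $\eta=(\varpi,\cdot)$ is a character of $(\OO/\p)^*$ of order three. Let $\g=\sum_{x\in(\OO/\p)^*}\eta(x)\psi(x/\varpi)$. Then $\bar\g$ is the Gauss sum of $\bar\eta$, and $\g\bar\g=q$. As above, $\cl{j}=\min(3,\max(0,j+1))$.

Let $K=\GL_3(\OO)$ and let $N$ be the group of matrices
\[
u(x,y,z)=\begin{pmatrix}1&x&z\\&1&y\\&&1\end{pmatrix}.
\]
Let $N_1$ and $N_2$ be the subgroups $y=0$ and $x=0$. All three groups carry the product measure in these coordinates. For $\ba=(a_1,a_2)\in F^2$ put $\theta_\ba(u)=\psi(a_1x+a_2y)$, and write $\theta=\theta_{\mathbf 1}$ with $\mathbf 1=(1,1)$.

\subsection{The cubic cover}\label{ss cover}
Let $G'=\SL_3(F)\times\mu_3$ be the central extension defined by the cocycle $\sigma$ of \cite[\S3]{BLS}, and put $\s(g)=(g,1)$. We use three properties of $\sigma$. It is trivial on $N\times N$. On a pair of monomial matrices it is a product of powers of Hilbert symbols of their entries. Finally,
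\begin{equation}\label{eq sigma}
\sigma(t,t'w)=\prod_{i<j}(t_i,t'_j)
\end{equation}
for diagonal $t,t'$ and a signed permutation matrix $w$. The extension splits over $\SL_3(\OO)$ \cite{Mo}, and $K'$ denotes the image of the splitting.

Let $M_\varpi$ and $M_\OO$ be the groups of monomial matrices in $\SL_3(F)$ with nonzero entries in $\pm\varpi^\Z$ and in $\OO^*$, respectively. Then $\s$ is a homomorphism on each of $N$, $M_\varpi$ and $M_\OO$. A subgroup that is $3$-divisible, or is generated by elements of order four, has no nontrivial homomorphism to $\mu_3$ and therefore has at most one lift to $G'$. Hence $\s(N\cap K)$ and $\s(M_\OO)$ lie in $K'$, and conjugation in $G'$ respects the lifts of $3$-divisible subgroups. We identify the elements of $N$, $M_\varpi$ and $\SL_3(\OO)$ with their lifts, and form their products in $G'$.

Let $\iota_1,\iota_2$ embed $\SL_2$ in the upper left and lower right corners of $\SL_3$, and set
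\[
e_i(x)=\iota_i\sm1x01,\qquad w_i(x)=\iota_i\sm0{-1/x}x0,\qquad
h_{k,l}=\diag(\varpi^{-l},\varpi^{l-k},\varpi^k).
\]
The element $w_0=w_1(1)w_2(1)w_1(1)$ satisfies $w_0^2=1$ and $w_0h_{k,l}^{-1}w_0=h_{l,k}$.

\subsection{The relative orbital integrals}\label{ss rel}
Let $G=\PGL_3(F)$ and $H=\SL_2(F)\times N$. We give $\SL_2(\OO)$ and the image of $K$ in $G$ volume one. Write $\xi\in F^8$ as $(v_1,v_2,v_3,v_4)$ with $v_i\in F^2$, and let $p_{ij}$ be the determinant with rows $v_i,v_j$. For $h=(g,u(x,y,z))\in H$ put
\begin{align}
\xi\cdot h&=\big(v_1g,\ (v_2+xv_1)g,\ (v_3-yv_1)g,\ (v_4+xv_3+\rho^2yv_2-(xy+\rho z)v_1)g\big),\label{eq action}\\
\cs(\xi,h)&=\psi\big(2[\rho^2y(z-xy)p_{12}+\rho xzp_{13}-(xy+\rho^2z)p_{14}\label{eq cocycle}\\
&\hspace{10em}-(\rho^2xy+z)p_{23}+\rho yp_{24}+xp_{34}]\big).\notag
\end{align}
Let $\omega$ be the representation of $\SL_2(F)\times G$ on the Schwartz space of $F^8$ obtained from the Weil representation of $\SL_2\times\SO_8$ and the adjoint map $G\to\SO_8(F)$, in the coordinates of \cite[\S\S3.1, 4.1]{FO1}. We need only the following facts. The characteristic function $\phi_\circ$ of $\OO^8$ is fixed by $K$, and for $h\in H$ and $t=\diag(t_1,t_2,t_3)\in G$,
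\[
\omega(h)\phi(\xi)=\cs(\xi,h)\phi(\xi\cdot h),\qquad
\omega(t)\phi(\xi)=\abs{t_1/t_3}^2\phi\big(\tfrac{t_1}{t_3}v_1,\tfrac{t_2}{t_3}v_2,\tfrac{t_1}{t_2}v_3,v_4\big).
\]
As usual $\omega(f)=\int_Gf(g)\omega(g)\,dg$. The relative orbital integrals are
\[
\Orb(\xi,\phi)=\int_{H_\xi\backslash H}\omega(g,u)\phi(\xi)\,\theta(u)\,d(g,u),
\]
where $H_\xi$ is the stabilizer and $\xi$ is one of the relevant representatives ($a,b\in F^*$)
\begin{gather*}
\xi(a,b)=(0,1,a,0,b,0,0,0),\\
\xi_1(a)=(0,1,0,a,-\tfrac12\rho^2a^{-2},0,0,0),\qquad \xi_2(a)=(0,1,\tfrac12\rho a^{-2},0,0,a,0,0),\\
\xi[1]=(0,0,0,1,0,\rho^2,0,0),\qquad \xi[2]=(0,0,0,1,0,\rho,\tfrac12\rho^2,0),\\
\xi[3]=(0,1,0,0,0,0,0,0).
\end{gather*}

Let $N_0\cong F$ be the upper unipotent subgroup of $\SL_2(F)$. The stabilizers are read off from \eqref{eq action}. That of $\xi(a,b)$ is trivial. That of $\xi_i(a)$ projects isomorphically onto $N_0$, and that of $\xi[2]$ onto $N$; they receive the measures of these groups. Those of $\xi[1]$ and $\xi[3]$ are $N_0\times\{x+y=0\}$ and $N_0$, and their integral points have volume one. These are the measures used in \cite[\S\S6--7]{FO2}. The integral for $\xi[3]$ converges only conditionally, and is taken over $N$ first.

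\subsection{The Kuznetsov orbital integrals}
A function $f'$ on $G'$ is anti-genuine if $f'(\zeta g)=\zeta^{-1}f'(g)$ for $\zeta\in\mu_3$. The relevant representatives in $G'$ are
\[
\gamma(c,d)=\s\begin{pmatrix}&&1/d\\&-d/c&\\c&&\end{pmatrix},\qquad
\gamma_1(c)=\s\begin{pmatrix}&c^{-2}\\cI_2&\end{pmatrix},\qquad
\gamma_2(c)=\s\begin{pmatrix}&cI_2\\c^{-2}&\end{pmatrix}
\]
with $c,d\in F^*$, and $\gamma[i]=\s(\rho^iI_3)$ for $i=1,2,3$. For $f'$ anti-genuine, locally constant and compactly supported, let
\[
\Orb'(\gamma,f')=\int_{N_\gamma\times N}f'(u'\gamma u)\,\theta(u'u)\,du'\,du,
\]
where $N_\gamma$ is $N$ for $\gamma(c,d)$, is $N_i$ for $\gamma_i(c)$, and is trivial for $\gamma[i]$.

\section{Statement of the Fundamental Lemma and of the closed formulas}\label{sec statement}

Let $\HH$ be the spherical Hecke algebra of $G$, and $\HH'$ the algebra of compactly supported, anti-genuine, bi-$K'$-invariant functions on $G'$. For $\lambda=(m,n)\in\Z^2$ put
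\[
k_\lambda=2m+n,\qquad l_\lambda=m+2n,\qquad t_\lambda=\diag(\varpi^{m+n},\varpi^m,1).
\]
For $m,n\ge0$ let $f_\lambda\in\HH$ be the characteristic function of the double coset of $t_\lambda$, which is also that of $\diag(\varpi^{-m-n},\varpi^{-n},1)$. Let $f'_\lambda\in\HH'$ be supported on $\mu_3K'h_{l_\lambda,k_\lambda}K'$, with value $1$ at $h_{l_\lambda,k_\lambda}$ and hence at $h_{k_\lambda,l_\lambda}^{-1}$. Define the linear map $\Sh:\HH\to\HH'$ by
\[
\Sh(f_\lambda)=q^{-2(m+n)}f'_\lambda.
\]
This is the isomorphism of algebras of \cite[\S3]{FO2}; we use only its linearity.

\begin{theorem}\label{thm FL}
Let $f\in\HH$ and $a,b\in F^*$.
\begin{enumerate}
\item With $c=-54a$ and $d=54b$,
\[
\Orb(\xi(a,b),\omega(f)\phi_\circ)=(d,c)\Orb'(\gamma(c,d),\Sh(f)).
\]
\item For $i=1,2$,
\[
\Orb(\xi_i(a),\omega(f)\phi_\circ)=t_i(c_i)\Orb'(\gamma_i(-c_i),\Sh(f)),
\]
where
\begin{align*}
c_1&=3(\rho^2-\rho)a^{-1}, & t_1(c)&=\abs c^2\psi(3\rho c^{-1}),\\
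c_2&=[3(1-\rho)]^{-1}a, & t_2(c)&=\abs c^{-2}\psi(-3\rho c).
\end{align*}
\item For $i=1,2,3$, $\Orb(\xi[i],\omega(f)\phi_\circ)=\Orb'(\gamma[i],\Sh(f))$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 3.1]{FO2}, with $\gamma_i(c_i)$ corrected to $\gamma_i(-c_i)$; see Remark~\ref{rem sign}.

Write $\lambda'\preceq\lambda$ if $k_\lambda-k_{\lambda'}$ and $l_\lambda-l_{\lambda'}$ lie in $3\Z_{\ge0}$. The functions
\[
\Phi_\lambda=\sum_{\lambda'\in\Z_{\ge0}^2,\ \lambda'\preceq\lambda}f_{\lambda'},\qquad\lambda\in\Z_{\ge0}^2,
\]
form a basis of $\HH$, by triangularity. For $c,d\in F^*$ define
\begin{equation}\label{eq D}
\D(c,d)=\frac1{3\abs{cd}}\sum_{\zeta\in\mu_3}\int_F\psi\Big(\frac{3X}d+\frac{3\zeta X}c-\frac{X^3}{cd}\Big)\,dX.
\end{equation}
Here $\int_F$ means the integral over any sufficiently large ball; see \S\ref{ss airy}. Theorem~\ref{thm FL} is a consequence of the following more precise statement.

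\begin{theorem}\label{thm closed}
For $f=\Phi_\lambda$, the two sides of each identity in Theorem~\ref{thm FL} are equal to
\begin{align*}
&\cl{\min(k_\lambda+\val a,\ l_\lambda+\val b)}\,\D(c,d)&&\text{in part (1)},\\
&\tfrac13\cl{l_\lambda-2\val a}\,\big(1+\psi(-a)+\psi(\rho^2a)\big)&&\text{in part (2) for }i=1,\\
&\tfrac13\cl{k_\lambda-2\val a}\,\big(1+\psi(a)+\psi(-\rho a)\big)&&\text{in part (2) for }i=2,\\
&1&&\text{in part (3)}.
\end{align*}
\end{theorem}

\section{Preliminaries on exponential sums}\label{sec sums}

\subsection{Vanishing}
Suppose that a map $\varphi$ from a ball of $F$ to $F$ multiplies all distances by the same nonzero constant. Then it is a bijection onto a ball and it scales the measure. If the image has radius greater than one, the integral of $\psi\circ\varphi$ is zero. Applying this to $\p^j$, to the cosets of $\p^{j+1}$, and to the cosets of $\p$ gives the three parts of the next lemma.

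\begin{lemma}\label{lem vanish}
Let $A,B\in F$ and $j\in\Z$.
\begin{enumerate}
\item $\int_{\p^j}\psi(Ax+Bx^3)\,dx=0$ if $\abs Aq^{-j}>\max(1,\abs Bq^{-3j})$.
\item $\int_{\val x=j}\psi(Ax+Bx^3)\,dx=0$ if $\abs Bq^{-3j}>\max(q,\abs Aq^{-j})$.
\item $\int_{\OO^*}\eta(x)^j\psi(Ax^{-1}+Bx)\,dx=0$ if $\abs A\ne\abs B$ and $\max(\abs A,\abs B)>q$.
\end{enumerate}
\end{lemma}

\subsection{Airy integrals}\label{ss airy}
By Lemma~\ref{lem vanish}(2), for $B\neq 0$ the integral of $\psi(Ax+Bx^3)$ over $\p^{-j}$ is independent of $j$ when $j$ is large. This defines \eqref{eq D}, and also
\[
\Ai(\alpha)=\int_F\psi(3x-\alpha x^3)\,dx,\qquad\alpha\in F^*.
\]
The substitutions $X\mapsto-X$ and $X\mapsto\zeta^{-1}X$ show that $\D(c,d)$ is real and symmetric in $c,d$. We attach to the pair $c,d$ the notation
\begin{equation}\label{eq cd}
c=\varpi^{r_0}c_0,\quad d=\varpi^{s_0}d_0\quad(c_0,d_0\in\OO^*),\qquad\epsilon=\eta(c_0d_0),\qquad\alpha=d^2/c.
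\end{equation}
In the variable $x=X/d$,
\begin{equation}\label{eq D2}
\D(c,d)=\frac1{3\abs c}\sum_{\zeta\in\mu_3}\int_F\psi\big(3(1+\zeta d/c)x-\alpha x^3\big)\,dx.
\end{equation}

\begin{lemma}\label{lem D}
Suppose that $r_0\le s_0$.
\begin{enumerate}
\item If $\val\alpha\le0$, then $\D(c,d)$ equals $q^{2j}$, $q^{2j}(\epsilon\g+\overline{\epsilon\g})$ or $q^{2j+1}$ according as $r_0+s_0$ equals $3j$, $3j+1$ or $3j+2$.
\item If $\val\alpha\ge1$, the integrals defining $\Ai(\alpha)$ and $\D(c,d)$ may be restricted to $\abs{\alpha x^2}\le1$, that is, to $2\val X\ge r_0$. In particular $\Ai(\alpha)=1$ if $\val\alpha=1$, $\Ai(\alpha)=0$ if $\val\alpha\ge3$ is odd, and $\D(c,d)=q^{r_0}\Ai(\alpha)$ if $r_0\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $\abs{X/c}^3\le\abs{X/d}^3\le\abs{X^3/cd}$. By Lemma~\ref{lem vanish}(2) we may restrict to $\abs{X^3/cd}\le q$, where the linear terms are integral. This ball is $\p^j$, $\p^j$ or $\p^{j+1}$, respectively. The integrand is $1$ except in the middle case, where we obtain $q^{2j}\sum_{x\in\OO/\p}\psi(-x^3/c_0d_0\varpi)$. Now use that a nonzero residue $y$ has $1+\eta(y)+\bar\eta(y)$ cube roots.

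In the second case $\abs{\alpha x^2}>1$ implies $\abs{\alpha x^3}>\abs x\ge q$, so Lemma~\ref{lem vanish}(2) gives the restriction. For $\Ai$ this argument applies to every nonzero $\alpha\in\p$. The vanishing follows from Lemma~\ref{lem vanish}(1). If $r_0\le1$, then $X/c$ is integral on the restricted domain.
\end{proof}

\subsection{Kloosterman sums with a cubic character}
Let $E_0=\OO$, and $E_\nu=\OO^*$ for $\nu>0$. For $x\in E_\nu$ put $\check x=0$ if $\nu=0$ and $\check x=x^{-1}$ if $\nu>0$. For $a,b\in F$ define
\[
S_\nu(a,b)=q^\nu\int_{E_\nu}\eta(x)^\nu\,\psi\Big(\frac{a\check x+bx}{\varpi^\nu}\Big)\,dx,
\]
where $\eta^0=1$ on all of $\OO$. Put $S_\nu=0$ for $\nu<0$. The sum depends only on $a$ and $b$ modulo $\p^\nu$, and $S_0(a,b)$ is $1$ for $b\in\OO$ and $0$ otherwise. Also
\begin{equation}\label{eq S1}
S_1(0,b)=\bar\eta(b)\g\quad(b\in\OO^*),\qquad S_1(1,0)=\bar\g,
\end{equation}
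and by Lemma~\ref{lem vanish}(3),
\begin{equation}\label{eq Svan}
S_\nu(a,b)=0\quad\text{if }\nu\ge1,\ \val a\ne\val b\text{ and }\min(\val a,\val b)\le\nu-2.
\end{equation}
In particular $S_\nu(a,b)=0$ for every $\nu$ if $a\in\OO$ and $b\notin\OO$.

\begin{lemma}\label{lem DI}
Let $j\ge1$ and $a,b\in\OO^*$. Let $\chi$ be a power of $\eta$, nontrivial if $j=1$. Then
\[
q^j\int_{\OO^*}\chi(x)\,\psi\Big(\frac{ax^{-1}+bx}{\varpi^j}\Big)\,dx=\chi(b/a)\,\Ai\Big(\frac{\varpi^{2j}}{ab}\Big).
\]
\end{lemma}

\begin{proof}
Replacing $x$ by $ax$, we may assume that $a=1$. By Lemma~\ref{lem D}(2) we must show that
\begin{equation}\label{eq DI}
\bar\chi(b)\int_{\OO^*}\chi(x)\,\psi\Big(\frac{x^{-1}+bx}{\varpi^j}\Big)\,dx=\int_\OO\psi\Big(\frac{3y-y^3/b}{\varpi^j}\Big)\,dy.
\end{equation}

Let $j=1$. For a character $\tau$ of $(\OO/\p)^*$ let $\Gamma(\tau)=\sum_{x\ne0}\tau(x)\psi(x/\varpi)$. After multiplying by $q\tau(b)$ and summing over $b\in(\OO/\p)^*$, the identity becomes
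\[
\Gamma(\tau\chi)\Gamma(\tau\bar\chi)=(q-1)\delta_{\tau,1}+\bar\tau(-27)\Gamma(\tau^3)\Gamma(\bar\tau).
\]
For $\tau=1$ both sides are $q$. For $\tau\ne1$ we have $\Gamma(\tau)\Gamma(\bar\tau)=\tau(-1)q$, so this is the Hasse--Davenport relation \cite{DH}
\[
\Gamma(\tau)\Gamma(\tau\chi)\Gamma(\tau\bar\chi)=q\,\bar\tau(27)\,\Gamma(\tau^3).
\]

Let $j\ge2$. By the remark preceding Lemma~\ref{lem vanish}, only the residue classes with $bx^2\equiv1$ and $y^2\equiv b$ contribute to \eqref{eq DI}. They are $v^{-1}+\p$ and $v+\p$, where $v$ runs over the square roots of $b$ in $F$. The maps $x=z^3/v$ and $y=-v(z+z^{-1})$ are isometries from $\rho+\p$ onto these two classes. They satisfy
\[
x^{-1}+bx=v(z^3+z^{-3})=3y-y^3/b\qquad\text{and}\qquad\chi(x)=\bar\chi(v)=\chi(b).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor S}
Let $i\ge0$, $j\in\{0,1\}$ and $b\in\OO^*$, and suppose that $\alpha=\varpi^{2\nu-i-j}/b$ lies in $\p$. Then
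\[
S_\nu(\varpi^i,\varpi^jb)=\begin{cases}\eta(b)^{j-\val\alpha}\,\g^i\,\bar\g^j\,\Ai(\alpha)&i\le1,\\0&i\ge3.\end{cases}
\]
\end{corollary}

\begin{proof}
If $i\ge3$, then $\nu\ge j+2$ and \eqref{eq Svan} applies. If $i=j$, use Lemma~\ref{lem DI} with exponent $\nu-j$ and $\chi=\eta^\nu$. If $i+j=1$, both sides vanish for $\nu\ge2$, and for $\nu=1$ the formula is \eqref{eq S1}.
\end{proof}

\section{Iwasawa expansions of the orbital integrals}\label{sec expansions}

\subsection{The expansion on $G$}
For $\lambda=(m,n)\in\Z^2$ let
\[
\phi_\lambda(\xi)=\phi_\circ(\varpi^{m+n}v_1,\varpi^mv_2,\varpi^nv_3,v_4),\qquad I_\lambda(\xi)=\Orb(\xi,\phi_\lambda).
\]
Thus $\phi_\lambda=q^{2(m+n)}\omega(t_\lambda)\phi_\circ$. The function $g\mapsto\Orb(\xi,\omega(g)\phi_\circ)$ is right $K$-invariant and transforms on the left under $N$ by $\bar\theta$. Hence $I_\lambda=0$ unless $m,n\ge0$.

\begin{lemma}\label{lem exp G}
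For $m,n\ge0$ we have $\Orb(\xi,\omega(\Phi_{m,n})\phi_\circ)=I_{m,n}(\xi)-qI_{m-1,n-1}(\xi)$.
\end{lemma}

\begin{proof}
By the Iwasawa decomposition the left side is
\[
\sum_{\lambda'=(m',n')\in\Z_{\ge0}^2}I_{\lambda'}(\xi)\int_N\Phi_\lambda(ut_{\lambda'})\,\bar\theta(u)\,du.
\]
By the theory of elementary divisors, $\Phi_\lambda$ is the characteristic function of the image in $G$ of the integral matrices whose determinant has valuation $2m+n$ and whose $2\times2$ minors lie in $\p^m$. So the integrand vanishes unless $k=(k_\lambda-k_{\lambda'})/3$ and $l=(l_\lambda-l_{\lambda'})/3$ are in $\Z_{\ge0}$. In that case the entries and minors of $\varpi^kut_{\lambda'}$ give the domain
\[
y,\,z\in\p^{-k},\quad x\in\p^{-k-m'},\qquad x,\,xy-z\in\p^{-l},\quad y\in\p^{-l-n'}.
\]
For $k=l=0$ the integral is $1$. Otherwise, by the symmetry $(x,y,z)\mapsto(y,x,xy-z)$, we may assume that $k\ge l$ and $k\ge1$. The integral over $z$ is $q^l$ if $xy\in\p^{-k}$, and is zero otherwise. Since $l+n'=n+k-l$, we have $l+n'\ge\max(l,k-l)\ge1$. So the integral over $y$ vanishes unless $\val x=-k$. This forces $l=k$ and leaves
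\[
q^k\int_{\val x=-k}\bar\psi(x)\,dx=-q\,\delta_{k,1}.\qedhere
\]
\end{proof}

\subsection{The expansion on $G'$}
For $\ba\in\OO^2$ let $W_\ba$ be the anti-genuine function supported on $\mu_3NK'$ with $W_\ba(u\kappa)=\bar\theta_\ba(u)$ for $u\in N$ and $\kappa\in K'$. Define
\[
\Kl_{r,s}(\ba,\bb)=\int_NW_\ba(h_{r,s}w_0u)\,\theta_\bb(u)\,du.
\]
Call $(k,l)\in\Z^2$ \emph{dominant} if $\ba_{k,l}=(\varpi^{2l-k},\varpi^{2k-l})$ lies in $\OO^2$. For $f'\in\HH'$ put $\Psi_{f'}(k,l)=\int_Nf'(uh_{k,l}^{-1})\theta(u)\,du$. Then
\begin{equation}\label{eq exp}
\int_Nf'(ug)\,\theta(u)\,du=\sum_{(k,l)\text{ dominant}}\Psi_{f'}(k,l)\,W_{\ba_{k,l}}(h_{k,l}\,g),
\end{equation}
and the sum is finite. Indeed, both sides transform in the same way under $\mu_3$, $N$ and $K'$. This forces them to vanish at $h_{k,l}^{-1}$ unless $(k,l)$ is dominant, and then they agree there.

\begin{lemma}\label{lem Psi}
Let $(k,l)$ be dominant and $(r,s)=(k_\lambda-k,l_\lambda-l)$. Then
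\[
\Psi_{f'_\lambda}(k,l)=\overline{\Kl_{s,r}(\mathbf0,\mathbf1)}.
\]
\end{lemma}

\begin{proof}
Let $N^-=w_0Nw_0$ and $\varphi(g)=\overline{W_{\mathbf0}(w_0h_{r,s}^{-1}g^{-1})}$. This function is anti-genuine, left $K'$-invariant and right $N^-$-invariant. It is supported on $\mu_3K'h_{r,s}^{-1}N^-$ and has value $1$ at $h_{r,s}^{-1}$. We must show that $f'_\lambda(uh_{k,l}^{-1})$ and $\varphi(u)$ have the same integral against $\theta$.

By \eqref{eq sigma}, both functions are invariant under conjugation of $u$ by diagonal matrices in $\SL_3(\OO)$ with entries in $1+\p$. Such conjugations multiply $x$ and $y$ by arbitrary elements of $1+\p$. Averaging over them, we may restrict both integrals to $x,y\in\p^{-1}$. We claim that the two functions agree on this set.

First, such a $u$ can be reduced by integral row operations to a lower triangular matrix in which each diagonal entry is a largest entry of its row. We may assume that each of $x,y,z$ is zero or non-integral. As third row take $(1,x,z)$ if $z\ne0$, take $(0,1,y)$ if $z=0\ne y$, and take $(0,0,1)$ otherwise. After clearing the last column, the remaining block is, respectively,
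\[
-\frac1z\begin{pmatrix}1&x\\y&xy-z\end{pmatrix},\qquad\begin{pmatrix}1&x\\0&-1/y\end{pmatrix},\qquad\begin{pmatrix}1&x\\0&1\end{pmatrix}.
\]
In each case a largest entry of the second column is also largest in its row, and we use it as the next pivot.

Thus $u=\zeta\kappa h_{r',s'}^{-1}v$ with $\zeta\in\mu_3$, $\kappa\in K'$ and $v\in N^-\cap K'$. The last column of $u$ and the first row of $u^{-1}$ show that $q^{r'}=\max(1,\abs y,\abs z)$ and $q^{s'}=\max(1,\abs x,\abs{xy-z})$. Since $\abs{xy}\le q^2$, both $2r'-s'$ and $2s'-r'$ are at least $-2$. As $(k,l)$ is dominant, $h_{k,l}vh_{k,l}^{-1}\in K'$, and so
\[
f'_\lambda(uh_{k,l}^{-1})=\zeta^{-1}f'_\lambda(h_{k+r',\,l+s'}^{-1}).
\]
If this is nonzero, the valuations of the simple roots on $h_{k+r',l+s'}^{-1}$ are multiples of $3$. They are at least $-2$, so $(k+r',l+s')$ is dominant and equals $(k_\lambda,l_\lambda)$. The value is therefore $\zeta^{-1}$ if $(r',s')=(r,s)$ and zero otherwise. This is $\varphi(u)$.
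\end{proof}

\subsection{An involution of $\HH'$}\label{ss inv}
Let $f^*(g)=\overline{f(g^{-1})}$. Then $(f'_{m,n})^*=f'_{n,m}$, and so $\Sh(\Phi_{m,n})^*=\Sh(\Phi_{n,m})$. With the notation \eqref{eq cd} and $t=\diag(1/d_0,d_0/c_0,c_0)$, formula \eqref{eq sigma} gives
\begin{equation}\label{eq gamma}
\gamma(c,d)=\eta(c_0)^{r_0-s_0}\eta(d_0)^{s_0}\,h_{r_0,s_0}\,t\,w_0=\eta(c_0)^{-r_0}\eta(d_0)^{r_0-s_0}\,t\,h_{r_0,s_0}\,w_0.
\end{equation}
The inverse of the second expression is the first expression for $\gamma(d,c)$. Thus $\gamma(c,d)^{-1}=\gamma(d,c)$.

Again by \eqref{eq sigma}, $\s$ is multiplicative on the tori $\{\diag(c,c,c^{-2})\}$ and $\{\diag(c^{-2},c,c)\}$. The element $\gamma_2(1)$ conjugates the lift of the second to that of the first, as one sees separately in $M_\varpi$ and $M_\OO$. Hence
\begin{equation}\label{eq gamma2}
\gamma_2(cc')=\gamma_2(c)\,\s(\diag(c'^{-2},c',c')),\qquad\gamma_1(c)^{-1}=\gamma_2(1/c).
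\end{equation}
Since $\gamma_2(c)e_2(x)=e_1(x)\gamma_2(c)$, the integral defining $\Orb'(\gamma_2(c),f')$ may be taken over $N\times N_1$ in place of $N_2\times N$. Inverting the variables now gives, for $f\in\HH'$,
\begin{equation}\label{eq inv}
\Orb'(\gamma(c,d),f^*)=\overline{\Orb'(\gamma(d,c),f)},\qquad\Orb'(\gamma_1(c),f^*)=\overline{\Orb'(\gamma_2(1/c),f)}.
\end{equation}

\section{Formulas for the orbital integrals on $\PGL_3(F)$}\label{sec G}

In this section we show that the left sides in Theorem~\ref{thm FL} have the values stated in Theorem~\ref{thm closed}. Fix $\lambda=(m,n)\in\Z_{\ge0}^2$.

\subsection{A symmetry}\label{ss sym}
Substitution shows that \eqref{eq action}, \eqref{eq cocycle} and $\theta$ are preserved by the simultaneous replacements
\[
\xi\mapsto(v_1,-v_3,-v_2,-\rho v_4),\qquad u(x,y,z)\mapsto u(y,x,xy-z),\qquad\rho\mapsto\rho^2.
\]
These carry $\phi_{m,n}$ to $\phi_{n,m}$, $\xi(a,b)$ to $\xi(-b,-a)$, and $\xi_1(a)$ to the element $\xi_2(-a)$ formed with $\rho^2$. They interchange $c=-54a$ and $d=54b$. The formulas to be proved are compatible with these changes. So it suffices to compute $I_\lambda$ for the isolated orbits, for $\xi_2(a)$, and for $\xi(a,b)$ with $k_\lambda+\val a\le l_\lambda+\val b$.

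\subsection{Integration over $\SL_2(F)\times N_2$}
If the $v_i$ span $F^2$, then $\int_{\SL_2(F)}\phi_\circ(\xi\cdot g)\,dg$ is the number of lattices of measure one that contain $\sum_i\OO v_i$. A lattice in $F^2$ is contained with index $q^\nu$ in exactly $1+q+\dots+q^\nu$ lattices. Therefore
\begin{equation}\label{eq lattice}
\int_{\SL_2(F)}\phi_\circ(\xi\cdot g)\,dg=\sum_{0\le j\le\nu}q^j,\qquad\nu=\min_{i<i'}\val p_{ii'}.
\end{equation}
This is the familiar spherical vector of the minimal representation; compare \cite{KPo}.

\begin{proposition}\label{prop key}
Let $\xi\in F^8$ satisfy $p_{12}\ne0$, $p_{24}=0$ and $r:=k_\lambda+\val p_{12}\le l_\lambda+\val p_{13}$. Put
\[
y_1=-\rho p_{14}/p_{12},\qquad y_2=-p_{23}/p_{12},\qquad y_3=-\rho^2y_1-\rho y_2.
\]
Then
\[
\int_{\SL_2(F)\times N_2}\omega(g,u)\phi_\lambda(\xi)\,\theta(u)\,dg\,du=\frac{\psi(y_1)+\psi(y_2)+\psi(y_3)}{3\abs{p_{12}}}\sum_tq^t\cl{r-3t},
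\]
where the sum is over $0\le t\le m$ such that $\abs{p_{12}(y_1-y_2)^2}\le q^{n-t}$.
\end{proposition}

\begin{proof}
Write $u=u(0,y,0)u(0,0,z)$, and let $p'_{ij}$ be the coordinates of $\xi\cdot u(0,y,0)$. The cocycle of this first factor is trivial, and $p_{12}$, $p_{13}$ and $p_{24}=0$ are unchanged. The quantities $p'_{14}$, $p'_{23}$ and $\rho^2p'_{14}+p'_{23}$ are unit multiples of $p_{12}(y-y_i)$ for $i=1,2,3$. By the Pl\"ucker relation $p'_{34}=-p'_{14}p'_{23}/p_{12}$. The second factor adds $\rho zp_{12}$ to $p'_{24}$ and $\rho zp_{13}$ to $p'_{34}$, and its cocycle is $\psi(-2z(\rho^2p'_{14}+p'_{23}))$.

Put $\ell_i=r-m+\val(y-y_i)$, and apply \eqref{eq lattice} after the scaling that defines $\phi_\lambda$. Because $r\le l_\lambda+\val p_{13}$, the term $q^j$ occurs exactly when
\[
0\le j\le\min(r,\ \ell_1,\ \ell_2,\ \ell_1+\ell_2-r)\qquad\text{and}\qquad z\in\p^{j-r+m+n}.
\]
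Its integral over $z$ is $q^{r-m-n}$ if $j\ge r-\ell_3$, and is zero otherwise. The surviving $j$ are those with $r-\min(r,\ell_3)\le j\le\min(r,\ell_1)+\min(r,\ell_2)-r$. So our integral is $q^{r-m-n}\int_F\Lambda_0(y)\psi(y)\,dy$, where
\[
\Lambda_t(y)=\max\Big(0,\ 1-2r+\sum_{i=1}^3\min(r-t,\ell_i)\Big).
\]

We compute $\Lambda_0$ as the finite sum $\sum_{t\ge0}(\Lambda_t-\Lambda_{t+1})$. The three points $y_i$ are equidistant. Hence the number $n_t(y)$ of indices with $\ell_i\ge r-t$, that is, with $y\in y_i+\p^{m-t}$, is $0$, $1$ or $3$. Put $\ell=r-m+\val(y_1-y_2)$, and let $\delta_t$ be $1$ if $2\ell\ge r+t$ and $0$ otherwise. We claim that
\[
\Lambda_t(y)-\Lambda_{t+1}(y)=\tfrac13\,n_t(y)\,\cl{r-3t}\,\delta_t.
\]
If $n_t(y)=0$, both sides vanish. If $n_t(y)=1$, two of the $\ell_i$ equal $\ell<r-t$. The left side is then $\delta_t$, and $\delta_t=1$ implies $r-3t\ge2$. If $n_t(y)=3$, the left side is $\cl{r-3t}$. Here $\ell\ge r-t$, so $r\ge3t$ implies $\delta_t=1$. This proves the claim.

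Finally, $\int_Fn_t(y)\psi(y)\,dy$ is $q^{t-m}\sum_i\psi(y_i)$ for $t\le m$ and zero for $t>m$. The condition $\delta_t=1$ is the one in the statement, and $q^{r-2m-n}=\abs{p_{12}}^{-1}$.
\end{proof}

\subsection{The generic family}
Let $r=k_\lambda+\val a$ and $s=l_\lambda+\val b$, and assume that $r\le s$. The elements $u_x=u(x,0,-\rho^2bx^2/a)$ represent $N/N_2$. We have $\cs(\xi(a,b),u_x)=\psi(2b^2x^3/a)$, and $\xi(a,b)\cdot u_x$ has
\[
p_{12}=-a,\qquad p_{13}=-b,\qquad p_{14}=p_{23}=-bx,\qquad p_{24}=0.
\]
Its points $y_i$ are $-\zeta bx/a$ for $\zeta\in\mu_3$. Apply Proposition~\ref{prop key} and replace $x$ by $3x$. Since $\alpha=d^2/c=-54b^2/a$, we obtain
\[
I_\lambda(\xi(a,b))=\sum_{t=0}^mq^t\cl{r-3t}\cdot\frac1{3\abs c}\sum_{\zeta\in\mu_3}\int_{\abs{\alpha x^2}\le q^{n-t}}\psi\big(3(1+\zeta d/c)x-\alpha x^3\big)\,dx.
\]
Only the terms with $3t\le r$ matter. For these $\val\alpha+3n=2s-r\ge3t$, so the ball of integration contains $\p^{n-t}$. Moreover $\val(d/c)=s-r+m-n\ge t-n$. If $t>n$, the linear coefficient is a unit and the integral vanishes by Lemma~\ref{lem vanish}(1). If $t\le n$, the linear coefficient has absolute value at most $q^{n-t}$, and outside the ball $\abs{\alpha x^3}>q^{n-t}\abs x\ge q$. By Lemma~\ref{lem vanish}(2) the integral may then be extended to $F$. So \eqref{eq D2} gives
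\begin{equation}\label{eq Igen}
I_\lambda(\xi(a,b))=\D(c,d)\sum_{t=0}^{\min(m,n)}q^t\cl{\min(r,s)-3t}.
\end{equation}
By \S\ref{ss sym} this also holds for $r>s$. Replacing $\lambda$ by $(m-1,n-1)$ lowers $r$ and $s$ by $3$. Hence only the term $t=0$ survives in Lemma~\ref{lem exp G}, and this term is the asserted value.

\subsection{The remaining orbits}
For $\xi_2(a)$ we have $p_{12}=-\frac12\rho a^{-2}$, $p_{13}=p_{24}=0$ and $(y_1,y_2,y_3)=(0,a,-\rho a)$. The element of the stabilizer above $\sm1v01$ has $x=p_{12}v$. So the orbital integral is $\abs{p_{12}}$ times the integral in Proposition~\ref{prop key}, and
\[
I_\lambda(\xi_2(a))=\tfrac13\big(1+\psi(a)+\psi(-\rho a)\big)\sum_{t=0}^{\min(m,n)}q^t\cl{k_\lambda-2\val a-3t}.
\]
Again Lemma~\ref{lem exp G} leaves the term $t=0$.

For $\xi[2]$ the orbital integral is an integral over $\SL_2(F)$, and \eqref{eq lattice} gives $I_\lambda(\xi[2])=\sum_{t=0}^{\min(m,n)}q^t$. For $\xi[1]$ and $\xi[3]$ the cocycle is trivial. In $N_0\backslash\SL_2(F)\cong F^2\setminus\{0\}$ the vectors of norm $q^j$ have mass $q^{2j}$, so
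\[
I_\lambda(\xi[1])=\sum_{j\le\min(m,n)}q^{2j}\int_{\p^j}\psi,\qquad
I_\lambda(\xi[3])=\sum_{j\le m+n}q^{j}\int_{\p^{j-m}}\psi\int_{\p^{j-n}}\psi.
\]
Both are again $\sum_{t=0}^{\min(m,n)}q^t$. By Lemma~\ref{lem exp G}, $\Orb(\xi[i],\omega(\Phi_\lambda)\phi_\circ)=1$ for $i=1,2,3$.

\section{Formulas for the orbital integrals on the cubic cover: the big cell}\label{sec big}

\subsection{Products of elements of rank one}
For $\nu\ge0$, $\pi=\varpi^\nu$ and $x\in E_\nu$, let $\kappa_i(\nu,x)=\iota_i\sm{\check x}{(x\check x-1)/\pi}{\pi}{x}\in K'$.

\begin{lemma}\label{lem kappa}
In $G'$ we have $\kappa_i(\nu,x)=\eta(x)^\nu\,e_i(\check x/\pi)\,w_i(\pi)\,e_i(x/\pi)$.
\end{lemma}

\begin{proof}
For $\nu=0$ this is an identity in $K'$. So is $\iota_i\sm1011=e_i(1)w_i(1)e_i(1)$, and conjugating it by a diagonal element of $M_\varpi$ gives the case $\nu>0$, $x=1$. For general $x\in\OO^*$ we have $\kappa_i(\nu,x)=t\,\kappa_i(\nu,1)\,t'$, where $t,t'\in M_\OO$ are the diagonal elements whose $i$-th blocks are $\diag(x^{-1},1)$ and $\diag(1,x)$. Write $w_i(\pi)=hw_i(1)$ with $h=\iota_i(\diag(\pi^{-1},\pi))$. Then $tw_i(1)t'=w_i(1)$, and $th=\eta(x)^\nu ht$ by \eqref{eq sigma}. The lemma follows.
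\end{proof}

\begin{proposition}\label{prop KN}
For $\ba,\bb\in\OO^2$,
\[
\Kl_{r,s}(\ba,\bb)=\sum_{\nu_2=0}^{\min(r,s)}q^{2\nu_2}\int_{E_{\nu_2}}\eta(x)^{\nu_2}\,S_{\nu_1}(a_1,M)\,S_{\nu_3}(M',b_1)\,dx,
\]
where $\nu_1=s-\nu_2$, $\nu_3=r-\nu_2$, $\pi_j=\varpi^{\nu_j}$ and
\[
M=\frac{a_2\pi_1\check x+b_2\pi_3}{\pi_2},\qquad M'=\frac{a_2\pi_1+b_2\pi_3x}{\pi_2}.
\]
\end{proposition}

\begin{proof}
A matrix in $\SL_3(\OO)$ lies in $Nh_{r,s}w_0N$ if and only if its lower left entry is $\varpi^r$ and its lower left $2\times2$ minor is $\varpi^s$. Its last row is primitive, and so is uniquely of the form $(\pi_2\pi_3,\pi_2x_3,x_2)$ with $\nu_2+\nu_3=r$ and $x_j\in E_{\nu_j}$. This is the last row of $\kappa_2(\nu_2,x_2)\kappa_1(\nu_3,x_3)$. The quotient of the two matrices lies in $(N\cap K)\iota_1(\SL_2(\OO))$, and the condition on the minor says that its $(2,1)$ entry is $\pi_1$. Hence the products
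\[
\kappa=\kappa_1(\nu_1,x_1)\,\kappa_2(\nu_2,x_2)\,\kappa_1(\nu_3,x_3),\qquad0\le\nu_2\le\min(r,s),\quad x_j\in E_{\nu_j},
\]
represent these matrices modulo $N\cap K$ on the left, each exactly once.

Insert Lemma~\ref{lem kappa} three times. Since the word $w_1w_2w_1$ is reduced, the inner unipotent factors can be moved to the two ends by multiplications in $N$ and conjugations from $N$ into $N$. By \S\ref{ss cover} no further root of unity appears. Thus $\kappa=\prod_j\eta(x_j)^{\nu_j}\cdot u'h_{r,s}w_0u$, and the entries and minors of $\kappa$ give
\[
u'=u\Big(\frac{\check x_1}{\pi_1},\ \frac{\pi_1\check x_3+\pi_3x_1\check x_2}{\pi_2\pi_3},\ *\Big),\qquad
u=u\Big(\frac{x_3}{\pi_3},\ \frac{\pi_1x_2\check x_3+\pi_3x_1}{\pi_1\pi_2},\ \frac{x_2}{\pi_2\pi_3}\Big).
\]
The elements $u$ run once through the support of the integrand of $\Kl_{r,s}$, and $du=q^{r+s}dx_1\,dx_2\,dx_3$. Therefore $\Kl_{r,s}(\ba,\bb)$ is the sum over $\nu_2$ of
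\begin{multline}\label{eq triple}
q^{r+s}\int\prod_{j=1}^3\eta(x_j)^{\nu_j}\;\psi\Big(\frac{a_1\check x_1}{\pi_1}+\frac{b_2\pi_3x_1}{\pi_1\pi_2}\\
+\frac{a_2x_1\check x_2+b_2x_2\check x_3}{\pi_2}+\frac{a_2\pi_1\check x_3}{\pi_2\pi_3}+\frac{b_1x_3}{\pi_3}\Big)\,dx_1\,dx_2\,dx_3.
\end{multline}
Integrating over $x_1$ and $x_3$ gives the proposition.
\end{proof}

\begin{corollary}\label{cor three}
Let $b_1,b_2$ be units with $\eta(b_1)=\eta(b_2)=\epsilon$. Suppose that $a_1,a_2\in\OO$ are not both units and that $\val a_2+s>r$. Then
\[
\Kl_{r,s}(\ba,\bb)=\begin{cases}S_s(a_1,b_2)&r=0,\\\bar\epsilon\,\g\,S_s(a_1,\varpi b_2)&r=1,\\q^2S_{s-1}(a_1,b_2)&r=2,\\0&\text{otherwise.}\end{cases}
\]
\end{corollary}

\begin{proof}
The hypothesis says that $\abs{a_2\pi_1}<\abs{\pi_3}$. The term $\nu_2=0$ is $S_s(a_1,\varpi^rb_2)S_r(0,b_1)$. It gives the first two lines and vanishes for $r\ge2$. For $\nu_2\ge1$, both $M$ and $M'$ have valuation $\nu_3-\nu_2$. The first Kloosterman sum vanishes if this is negative, and the second vanishes if it is positive. So we may assume that $\nu_2=\nu_3=r/2\geq 1$.

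If $a_2$ is a unit, then $a_1\in\p$ and $\nu_1\ge2$. By \eqref{eq Svan} the term vanishes, and so does the asserted value. If $a_2\in\p$, the integral over $x_2$ in \eqref{eq triple} is $q^{-\nu_2}S_{\nu_2}(a_2x_1,b_2/x_3)$. It vanishes unless $r=2$, when it equals $q^{-1}\bar\epsilon\g\eta(x_3)$. In that case $a_2\pi_1\in\p^2$, and the integrals over $x_3$ and $x_1$ are $q^{-1}\epsilon\bar\g$ and $q^{1-s}S_{s-1}(a_1,b_2)$.
\end{proof}

\subsection{The coefficients of the expansion}
Introduce the polynomials
\[
P=1+UV^2+U^2V,\qquad Q=U+V+U^2V^2,
\]
whose monomials have degrees $0$ and $1$ modulo $3$, respectively. Let $P_{r,s}$ and $Q_{r,s}$ be the coefficients of $U^rV^s$, and put
\[
D_{r,s}=D_{s,r}=q^{2(r+s)/3}\big(P_{r,s}+q^{-2/3}\g\,Q_{r,s}\big).
\]
Take $\ba=\mathbf0$ in Corollary~\ref{cor three}. The only nonzero sums that occur are $S_0=1$, $S_1(0,b_2)=\bar\epsilon\g$ and $S_2(0,\varpi b_2)=q\epsilon\bar\g$. We find that
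\begin{equation}\label{eq Kl0}
\Kl_{r,s}(\mathbf0,\bb)=\epsilon^{-r-s}D_{r,s}.
\end{equation}
Write $\Psi_\lambda$ for $\Psi_{\Sh(\Phi_\lambda)}$. For dominant $(k,l)$, Lemma~\ref{lem Psi} gives
\begin{equation}\label{eq Psi}
\Psi_\lambda(k,l)=\sum_{(k',l')}q^{-2(k'+l')/3}\,\overline{D_{k'-k,\,l'-l}},
\end{equation}
where $(k',l')$ runs over the dominant elements of $(k_\lambda,l_\lambda)-3\Z_{\ge0}^2$. Here $k'+l'\equiv0\bmod3$, so that $(k'-k)+(l'-l)\equiv2l-k\bmod3$.

\begin{lemma}\label{lem wall}
We have $\Psi_\lambda(0,0)=1$. Further, let $r_0\in\Z$ and $C\in\C$. Suppose that numbers $J_{k,l}$ satisfy $J_{0,0}=\cl{r_0}C$ and, for dominant $(k,l)\ne(0,0)$ with $2l-k\ne2$,
\begin{equation}\label{eq wall}
J_{k,l}=\begin{cases}q^k\g^{2l-k}C&\text{if }2l-k\le1\text{ and }0\le r_0+k\le2,\\0&\text{otherwise.}\end{cases}
\end{equation}
Then $\sum_{(k,l)\ \mathrm{dominant}}\Psi_\lambda(k,l)J_{k,l}=\cl{r_0+k_\lambda}\,C$.
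\end{lemma}

\begin{proof}
Let $i=2l-k$. If $i=2$, every term of \eqref{eq Psi} vanishes. If $i=0$ or $i=1$, the three monomials of $P$ or of $Q$ give three candidates $(k',l')$. They are dominant, with $k'=k,k+1,k+2$ and $2l'-k'\in\{0,3\}$. For each of them the summand is $q^{-2l}\bar\g^i=q^{-k}\g^{-i}$. Exactly one candidate is congruent to $(k_\lambda,l_\lambda)$ modulo $3$. It satisfies $k'\le k_\lambda$ if and only if $k\le k_\lambda$. In that case $2l'\le k_\lambda+3\le2l_\lambda+3$, so $l'\le l_\lambda$ as well.

Thus $\Psi_\lambda(k,l)$ is $q^{-k}\g^{-i}$ for $k\le k_\lambda$ and zero for $k>k_\lambda$. For each $k\ge0$ there is exactly one dominant pair with $i\le1$. The sum is therefore
\[
\big(\cl{r_0}+\#\{1\le k\le k_\lambda:0\le r_0+k\le2\}\big)\,C=\cl{r_0+k_\lambda}\,C.\qedhere
\]
\end{proof}

\subsection{The orbital integral as a sum of terms}
With the notation \eqref{eq cd}, our aim is to prove that
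\begin{equation}\label{eq goal}
(d,c)\Orb'(\gamma(c,d),\Sh(\Phi_\lambda))=\cl{\min(r_0+k_\lambda,\ s_0+l_\lambda)}\,\D(c,d).
\end{equation}
By \eqref{eq inv}, and since $\D$ is real and symmetric, we may assume that $r_0\le s_0$.

Insert \eqref{eq exp} and the first expression in \eqref{eq gamma}, and conjugate $u$ by $w_0tw_0\in K'$. This replaces $\theta$ by $\theta_\bb$ with $\bb=(d_0/c_0^2,\,c_0/d_0^2)$, and $\eta(b_1)=\eta(b_2)=\epsilon$. Since $(d,c)=\eta(c_0)^{s_0}\eta(d_0)^{-r_0}$, the left side of \eqref{eq goal} becomes
\begin{equation}\label{eq J}
\sum_{(k,l)\text{ dominant}}\Psi_\lambda(k,l)\,J_{k,l},\qquad J_{k,l}=\epsilon^{-r_0-s_0}\Kl_{r_0+k,\,s_0+l}(\ba_{k,l},\bb).
\end{equation}
Put $r=r_0+k$, $s=s_0+l$ and $i=2l-k$. If $(k,l)\ne(0,0)$, then $k\ge1$ and $\val a_2+s-r=k+s_0-r_0>0$. So Corollary~\ref{cor three} applies. In each of its three cases the Kloosterman sum has the form
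\begin{equation}\label{eq form}
S_\nu(\varpi^i,\varpi^jb_2)\qquad\text{with}\quad j\in\{0,1\}\quad\text{and}\quad\varpi^{2\nu-i-j}/b_2=\alpha.
\end{equation}

\subsection{The case $\val\alpha\le0$}
If $\nu\ge1$ in \eqref{eq form}, then $i\ge2\nu-j\ge\nu$. So $\varpi^i$ may always be replaced by $0$, and \eqref{eq Kl0} gives
\[
J_{k,l}=\epsilon^{-r_0-s_0}\,\epsilon^{-r-s}D_{r,s}.
\]
This also holds for $(k,l)=(0,0)$, because $2s_0\le r_0\le s_0$ forces $r_0<0$ or $r_0=s_0=0$.

Substitute this and \eqref{eq Psi} in \eqref{eq J}. The two dominance conditions may then be dropped. Indeed, $D_{r,s}\ne0$ implies $2s-r\ge-1$, so a nonzero term has $2l-k\ge-1$ and $2l'-k'\ge-2$. Modulo $3$ the first number is $0$ or $1$ and the second is $0$, so both are nonnegative. The same argument applies to $2k-l$ and $2k'-l'$, since $2r_0-s_0\le\val\alpha\le0$.

For fixed $(k',l')$, the sum over $(k,l)\in\Z^2$ is the coefficient of $U^{r_0+k'}V^{s_0+l'}$ in
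\[
q^{2(r_0+s_0)/3}\,\epsilon^{-r_0-s_0}\,\big(P+q^{-2/3}\bar\g\,Q\big)\big(P+q^{-2/3}\bar\epsilon\g\,Q\big).
\]
According as $r_0+s_0$ is $0$, $1$ or $2$ modulo $3$, only $P^2$, $PQ$ or $Q^2$ contributes. By Lemma~\ref{lem D}(1), the scalar multiplying it is $\D(c,d)$ in each case. So we may replace the displayed polynomial by $\D(c,d)(P^2+PQ+Q^2)$. Expanding both sides shows that
\begin{equation}\label{eq PQ}
P^2+PQ+Q^2=(1+U+U^2)(1+V+V^2)(1+UV+U^2V^2).
\end{equation}
Summation over $(k',l')\in(k_\lambda,l_\lambda)-3\Z_{\ge0}^2$ amounts to division by $(1-U^3)(1-V^3)$. Hence \eqref{eq J} is $\D(c,d)$ times the coefficient of $U^{r_0+k_\lambda}V^{s_0+l_\lambda}$ in
\[
\frac{1+UV+U^2V^2}{(1-U)(1-V)}=\sum_{r,s}\cl{\min(r,s)}\,U^rV^s.
\]
This is \eqref{eq goal}.

\subsection{The case $\val\alpha\ge1$}
We apply Lemma~\ref{lem wall} with $C=\D(c,d)$. Let $(k,l)\ne(0,0)$ and $i\ne2$. Note that $\epsilon^{-r_0-s_0}=\epsilon^{\val\alpha}$. By Corollaries~\ref{cor three} and~\ref{cor S}, $J_{k,l}=q^r\g^i\Ai(\alpha)$ if $i\le1$ and $0\le r\le2$, and $J_{k,l}=0$ otherwise. In the first case $r_0=r-k\le1$, so Lemma~\ref{lem D}(2) gives \eqref{eq wall}. The value of $J_{0,0}$ is supplied by Lemma~\ref{lem unit} below.

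It follows that \eqref{eq J} equals $\cl{r_0+k_\lambda}\D(c,d)$. Since $2(s_0+l_\lambda)-(r_0+k_\lambda)=\val\alpha+3n\ge1$, we have $s_0+l_\lambda\ge\min(r_0+k_\lambda,2)$, and \eqref{eq goal} follows. It remains to treat the unit element.

\begin{lemma}\label{lem unit}
If $r_0\le s_0$ and $\val\alpha\ge1$, then $J_{0,0}=\cl{r_0}\,\D(c,d)$.
\end{lemma}

\begin{proof}
Write $r,s$ for $r_0,s_0$. For $r<0$ both sides vanish. For $r=0$ we have $J_{0,0}=\epsilon^{-s}S_s(1,b_2)=\Ai(\alpha)=\D(c,d)$. Let $r\ge1$, and put
\[
\psi_\zeta(X)=\psi\Big(\frac{3X}d+\frac{3\zeta X}c-\frac{X^3}{cd}\Big),\qquad Z=q^{r+s}\int_{\p^r}\psi_\zeta(X)\,dX.
\]
By Lemma~\ref{lem vanish}(1), $Z=q^r\delta_{r,s}$ for each $\zeta\in\mu_3$. Apply Proposition~\ref{prop KN} with $\ba=\mathbf1$ and write $j=\nu_2$. Only $M\in\OO$ contributes. We distinguish two kinds of terms.

\emph{Terms with $\nu_3=0$ or $M\in\p$.} These include the term $j=0$. If $s>r$, then $\val M=\nu_3-j$. So $M\in\OO$ implies $\nu_3\ge1$ and $\nu_1\ge2$, and these terms vanish by \eqref{eq Svan}. If $s=r$, then \eqref{eq Svan} leaves $\nu_1=\nu_3=\nu\in\{0,1\}$ with $M\in\p^\nu$, that is, with $x\in-b_2^{-1}+\p^j$. Each of the two values of $\nu$ contributes
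\[
\epsilon^{-2r}\cdot q^{j}\bar\epsilon^{\,j}\cdot(\bar\g\cdot\bar\epsilon\g)^\nu=q^r.
\]
In all cases the total is $2Z$.

\emph{Terms with $\nu_3\ge1$ and $M\in\OO^*$.} Here $j\ge\nu_3$, so $r/2\le j<r$ and $M'=xM$. By Lemma~\ref{lem DI} the integrand is
\[
\eta(x)^{j-\nu_3}\,\eta(M)^{\nu_1-\nu_3}\,\epsilon^{\nu_3}\,\Ai(\pi_1^2/M)\,\Ai(\pi_3^2/b_1M').
\]
If $j>\nu_3$, then $x\equiv-b_2^{-1}\bmod\p$. If $\nu_1>\nu_3$, then $M\equiv b_2\bmod\p$. So the root of unity is $\epsilon^{\nu_1+\nu_3-j}=\epsilon^{r+s}$, and it cancels the one in \eqref{eq J}. Use the variable $w=\pi_1/(\pi_1+b_2\pi_3x)$, for which $dw=q^{4j-r-s}dx$. The contribution of $j$ becomes
\[
T_j=q^{r+s-2j}\int\Ai\big((1-w)d^2/c\big)\,\Ai\big(wc^2/d\big)\,dw,
\]
over $\val w=s-2j$ and $\val(1-w)=r-2j$. By Lemma~\ref{lem D}(2) the two factors are
\[
q^s\int_{\p^j}\psi\Big(\frac{3X}d-\frac{(1-w)X^3}{cd}\Big)dX\qquad\text{and}\qquad q^r\int_{\p^j}\psi\Big(\frac{3Y}c-\frac{wY^3}{cd}\Big)dY.
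\]
With these expressions we may let $w$ run over all of $\p^{s-2j}$. Indeed, there $1-w\in\p^{r-2j}$, and if either valuation is larger than prescribed, one of the two integrals vanishes by Lemma~\ref{lem vanish}(1). Integration over $w$ gives
\[
T_j=q^{2r+s}\iint\psi\Big(\frac{3X}d+\frac{3Y}c-\frac{X^3}{cd}\Big)\,dX\,dY,
\]
over $X,Y\in\p^j$ with $X^3-Y^3\in\p^{r+2j}$. Since $j<r$, this domain has two parts. In the first, $\val X=j$ and $Y\in\zeta X+\p^r$ for a unique $\zeta\in\mu_3$. In the second, $X,Y\in\p^{j+1}$. For $j<r-1$ the second part is stable under translation of $Y$ by $\p^{r-1}$ and contributes nothing. For $j=r-1$ it is $\p^r\times\p^r$ and contributes $Z$. Hence
\[
T_j=q^{r+s}\sum_{\zeta\in\mu_3}\int_{\val X=j}\psi_\zeta(X)\,dX+\delta_{j,r-1}Z.
\]

If $r=1$ there are no terms $T_j$, and $J_{0,0}=2Z$. If $r\ge2$, then
\[
J_{0,0}=2Z+\sum_{r/2\le j<r}T_j=q^{r+s}\sum_{\zeta\in\mu_3}\int_{2\val X\ge r}\psi_\zeta(X)\,dX.
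\]
By Lemma~\ref{lem D}(2) these values are $2\D(c,d)$ and $3\D(c,d)$.
\end{proof}

\section{Formulas for the orbital integrals on the cubic cover: the small cells}\label{sec small}

\subsection{The isolated orbits}
The element $\gamma[i]$ lies in $K'$. By Lemma~\ref{lem wall},
\begin{equation}\label{eq isolated}
\Orb'(\gamma[i],\Sh(\Phi_\lambda))=\Psi_\lambda(0,0)=1.
\end{equation}

\subsection{The one-parameter families}

\begin{proposition}\label{prop small}
For $c\in F^*$,
\begin{align*}
\Orb'(\gamma_1(c),\Sh(\Phi_\lambda))&=\tfrac13\cl{l_\lambda+2\val c}\,\abs c^{-2}\sum_{\zeta\in\mu_3}\psi(3\zeta/c),\\
\Orb'(\gamma_2(c),\Sh(\Phi_\lambda))&=\tfrac13\cl{k_\lambda-2\val c}\,\abs c^{2}\sum_{\zeta\in\mu_3}\psi(-3\zeta c).
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{eq inv} it suffices to prove the second formula. Write $c=-\varpi^{-j}v$ with $v\in\OO^*$. By \eqref{eq gamma2}, $\gamma_2(c)=w_2(\varpi^j)w_1(\varpi^j)\diag(v^{-2},v,v)$. Integrate over $N\times N_1$ as in \S\ref{ss inv} and insert \eqref{eq exp}. The orbital integral becomes $\sum\Psi_\lambda(k,l)J_{k,l}$, where now
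\[
J_{k,l}=\int_{F^2}W_\ba\big(w_2(\pi_2)w_1(\pi_3)u(x,0,z)\big)\,\psi(v^3x)\,dx\,dz,
\]
with $\ba=\ba_{k,l}$, $\pi_i=\varpi^{\nu_i}$, $\nu_2=j+k-l$ and $\nu_3=j+l$. We check the hypotheses of Lemma~\ref{lem wall} for $r_0=2j$ and $C=\frac13q^{2j}\sum_\zeta\psi(-3\zeta c)$.

On the support of the integrand, the last row $\pi_2\pi_3(1,x,z)$ and the vector $(0,\pi_3,\pi_3x)$ of minors of the last two rows are primitive. This means that $\nu_2,\nu_3\ge0$, $x=x_3/\pi_3$ and $z=x_2/\pi_2\pi_3$ with $x_i\in E_{\nu_i}$. For such $x,z$, Lemma~\ref{lem kappa} gives
\[
\kappa_2(\nu_2,x_2)\kappa_1(\nu_3,x_3)=\eta(x_2)^{\nu_2}\eta(x_3)^{\nu_3}\,u\Big(\frac{x_2\check x_3}{\pi_3},\frac{\check x_2}{\pi_2},*\Big)\,w_2(\pi_2)w_1(\pi_3)\,u(x,0,z).
\]
Since $a_1=\pi_3/\pi_2$, we obtain
\[
J_{k,l}=q^{\nu_2+2\nu_3}\iint\eta(x_2)^{\nu_2}\eta(x_3)^{\nu_3}\,\psi\Big(\frac{a_2\check x_2+x_2\check x_3}{\pi_2}+\frac{v^3x_3}{\pi_3}\Big)\,dx_2\,dx_3.
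\]

Let $(k,l)\ne(0,0)$, and note that $\nu_3-\nu_2=2l-k\ge0$ and $\nu_2+\nu_3=r_0+k$. If $\nu_3>\nu_2$, the integral over $x_3$ vanishes unless $\nu_3=1$. If $\nu_3=\nu_2$, then $a_2\in\p$ and the integral over $x_2$ vanishes unless $\nu_2\le1$. There remain $(\nu_2,\nu_3)=(0,0)$, $(0,1)$ and $(1,1)$, with values $1$, $q\g$ and $q\g\bar\g=q^2$. In these cases $r_0\le1$, so $j\le0$ and $C=q^{r_0}$. This proves \eqref{eq wall}.

The identity $J_{0,0}=\cl{2j}C$ is clear for $j\le0$. For $j\ge1$, apply Lemma~\ref{lem DI} to the integral over $x_2$. The cubic characters cancel, and
\[
J_{0,0}=q^{2j}\int_{\OO^*}\int_{\p^{-j}}\psi\big(3y-\varpi^{2j}x_3(y^3+c^3)\big)\,dy\,dx_3.
\]
The inner integral vanishes for $x_3\in\p$ by Lemma~\ref{lem vanish}(1), so we may integrate $x_3$ over $\OO$. This imposes $y^3+c^3\in\p^{-2j}$, which says that $y\in-\zeta c+\OO$ for a unique $\zeta\in\mu_3$. Hence $J_{0,0}=3C$.
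\end{proof}

\section{The comparison}\label{sec compare}

We now prove Theorem~\ref{thm closed}. The left sides were evaluated in Section~\ref{sec G}. For the right sides, part (1) is \eqref{eq goal}, because $54$ is a unit, and part (3) is \eqref{eq isolated}. For part (2), $\val c_1=-\val a$ and $\val c_2=\val a$, so Proposition~\ref{prop small} gives
\begin{align*}
t_1(c_1)\Orb'(\gamma_1(-c_1),\Sh(\Phi_\lambda))&=\tfrac13\cl{l_\lambda-2\val a}\sum_{\zeta\in\mu_3}\psi\big(3(\rho-\zeta)/c_1\big),\\
t_2(c_2)\Orb'(\gamma_2(-c_2),\Sh(\Phi_\lambda))&=\tfrac13\cl{k_\lambda-2\val a}\sum_{\zeta\in\mu_3}\psi\big(3(\zeta-\rho)c_2\big).
\end{align*}
The arguments of $\psi$ are $0,-a,\rho^2a$ in the first line and $0,a,-\rho a$ in the second. This proves Theorem~\ref{thm closed}. Since the $\Phi_\lambda$ span $\HH$, Theorem~\ref{thm FL} follows.\qed

\begin{remark}\label{rem sign}
In \cite[Theorem 3.1(2)]{FO2} the orbit is printed as $\gamma_i(c_i)$. With the definitions of that paper, which are the ones used here, this cannot hold. Take $i=1$, $f=f_{0,0}$ and $\abs a=q^2$. The left side is $1+\psi(-a)+\psi(\rho^2a)$, whose mean over $\abs a=q^2$ is $1$. By Proposition~\ref{prop small} the printed right side is $\sum_\zeta\psi(3(\rho+\zeta)/c_1)$, whose mean is $0$ because each $\rho+\zeta$ is a unit.

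The discrepancy enters in the proof of \cite[Lemma 9.4]{FO2}, where a value from \cite{FO1} is conjugated in order to pass from genuine to anti-genuine functions. That passage inverts the Hilbert symbol but not $\psi$. Alternatively, the printed statement becomes correct if $\theta$ is replaced by $\bar\theta$ in the definition of $\Orb'$. Indeed, conjugation by $\diag(-1,1,-1)\in K'$ inverts $\theta$, fixes $\gamma(c,d)$ and $\gamma[i]$, and sends $\gamma_i(c)$ to $\gamma_i(-c)$.
\end{remark}

\end{document}
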